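\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{proc}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\vh}{\widehat{v}}
\newcommand{\ph}{\widehat{p}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\creg}{c_{\mathrm{reg}}}
\newcommand{\crich}{c_{\mathrm{rich}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\var}{var}
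\DeclareMathOperator{\card}{Card}

\begin{document}

\title{A short proof of the oracle inequality\\ for resampling penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arlot showed that resampling penalties select a histogram almost as well as
the oracle, in regression with a random design and heteroscedastic noise. We
give a short proof of his theorem, with the same leading constant and the same
probability bound. Its only probabilistic tools are the inequalities of
Hoeffding and Bernstein, and it treats the models of all dimensions at once.
It applies to any exchangeable weights and shows that the leading constant
approaches its limit at a polynomial rate. We then check that the usual weights
give a leading constant tending to one, even with a fixed threshold on the
number of observations per cell.
\end{abstract}

\section{Introduction}

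A penalization procedure selects a predictor by adding to each empirical risk
an estimate of its optimism. The procedure is accurate when the loss of its
choice is close to the smallest loss among the candidates. For homoscedastic
regression, Mallows' $C_p$ \cite{Mal} achieves this asymptotically
\cite{Shi,Li}. When the noise level varies, penalties depending only on the
dimension can be suboptimal \cite{ArlShape}.

Resampling penalties, which extend Efron's bootstrap penalty \cite{Efr}, do not
have this defect. Theorem~1 of Arlot \cite{Arl07} states that, for histograms,
they satisfy a pathwise oracle inequality with a leading constant close to one.
The proof is outlined in \cite{Arl07} and carried out, for a slightly different
procedure, in the journal version \cite{Arl09}. Related results hold for
$V$-fold penalties \cite{ArlVF}, for the slope heuristics \cite{AM}, and for
models other than histograms \cite{Sau,NS}.

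Arlot's argument compares the penalty with the ideal penalty. For this purpose,
the estimation error of each histogram is shown to concentrate, by means of
moment inequalities for U-statistics \cite{BBLM}, negative association of the
cell counts \cite{DR}, and exponential moments of inverse binomial variables.
Separate arguments then bound the dimensions of the selected model and of the
oracle, and show that the oracle is not discarded by the algorithm. We know of
no published proof simpler than this one.

In this article, we show that these steps can be avoided. Each model $m$ has a
deterministic approximate risk $r_m$, whose minimum is $r_\circ$. Bernstein's
inequality shows that, for every model, the ratios of empirical to true cell
probabilities are within $\eps r_m/r_\circ$ of one, where $\eps$ is small. This
is a poor bound for a bad model. However, it deteriorates only in proportion to
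$r_m$, so it still shows that \emph{no} model has a loss much below $r_\circ$.
The oracle therefore never has to be located. For the selected model,
$r_m/r_\circ$ is bounded and the same bound is accurate. The remaining terms
are sums over cells of conditionally independent variables, to which
Bernstein's inequality applies directly.

Several ingredients are borrowed. The explicit form of the penalty, the
quantities $p_1$ and $p_2$ below, the conditioning on the cells and the
treatment of the empirical bias come from \cite{Arl07,Arl09}; we prove again
all that we use. Comparing both the criterion and the loss with a deterministic
risk goes back to \cite{Shi,Li}. Comparing the empirical and true norms on a
model is standard \cite{Bar}, and, as we recall it, a one-sided bound on
$p_1/p_2$ by ratios of cell probabilities already serves in \cite{ArlVF,Arl09}
to handle large models. Our contribution is the way these ingredients are
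combined. Section~\ref{sec.histo} describes the algorithm,
Section~\ref{sec.main} proves the theorem, and Section~\ref{sec.tuning}, which
is not needed for that proof, deals with the calibration of the algorithm.

\section{Resampling penalization for histograms}\label{sec.histo}

Let $(X_i,Y_i)_{1\le i\le n}$, $n\geq 2$, be independent copies of a pair
$(X,Y)\in\mathcal X\times\mathbb R$ with law $P$, and let $P_n$ be their
empirical distribution. Write $s(X)=\E[Y\mid X]$ and
$\sigma^2(X)=\var(Y\mid X)$. With the contrast $\gamma(t;(x,y))=(t(x)-y)^2$,
the excess loss of a predictor $t$ is
\[
\ell(s,t)=P\gamma(t)-P\gamma(s)=\E\big[(t(X)-s(X))^2\big].
\]

A model $m\in\M_n$ is a partition $(I_\lambda)_{\lambda\in\Lambda_m}$ of
$\mathcal X$ into $D_m$ cells. The cell $I_\lambda$ has probability
$p_\lambda=\Prob(X\in I_\lambda)$ and contains $N_\lambda=n\ph_\lambda$ of the
$X_i$. We set
\begin{align*}
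\beta_\lambda&=\E[Y\mid X\in I_\lambda], &
\bh_\lambda&=\frac1{N_\lambda}\sum_{X_i\in I_\lambda}Y_i &&(N_\lambda\ge1),\\
v_\lambda&=\var(Y\mid X\in I_\lambda), &
\vh_\lambda&=\frac1{N_\lambda-1}\sum_{X_i\in I_\lambda}(Y_i-\bh_\lambda)^2
&&(N_\lambda\ge2).
\end{align*}
The best histogram $s_m$ and the least-squares estimator $\sh_m$ take the
values $\beta_\lambda$ and $\bh_\lambda$ on $I_\lambda$. As in \cite{Arl07},
$\ell(s,\sh_m)=+\infty$ when some cell is empty. Otherwise, Pythagoras' theorem
gives
\begin{equation}\label{eq.pyth}
\ell(s,\sh_m)=b_m+p_1(m),\qquad
P_n\gamma(\sh_m)-P_n\gamma(s)=\widehat b_m-p_2(m),
\end{equation}
where $b_m=\ell(s,s_m)$, $\widehat b_m=P_n\gamma(s_m)-P_n\gamma(s)$ and
\[
p_1(m)=\sum_{\lambda\in\Lambda_m}p_\lambda(\bh_\lambda-\beta_\lambda)^2,\qquad
p_2(m)=\sum_{\lambda\in\Lambda_m}\ph_\lambda(\bh_\lambda-\beta_\lambda)^2 .
\]

Let $W=(W_1,\dots,W_n)$ be exchangeable nonnegative weights with mean one,
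independent of the data, and let $\E_W$ denote integration over $W$ alone.
Define
\[
W_\lambda=\frac1{N_\lambda}\sum_{X_i\in I_\lambda}W_i,\qquad
\ph^{\,W}_\lambda=\ph_\lambda W_\lambda,\qquad
\bh^W_\lambda=\frac{1}{N_\lambda W_\lambda}\sum_{X_i\in I_\lambda}W_iY_i .
\]

\begin{proc}[{\cite[Algorithm~2]{Arl07}}]\label{algo}
The inputs are the law of $W$, a threshold $A_n$ and a constant $C>0$.
\begin{enumerate}
\item Keep the set $\Mh_n$ of models such that $N_\lambda\ge A_n$ in every
cell.
\item Give each $m\in\Mh_n$ the penalty
\[
\pen(m)=C\sum_{\lambda\in\Lambda_m}
\E_W\Big[(\ph_\lambda+\ph^{\,W}_\lambda)(\bh^W_\lambda-\bh_\lambda)^2
\,\Big|\,W_\lambda>0\Big].
\]
\item Return $\sh_{\mh}$, where $\mh$ is any minimizer of
$P_n\gamma(\sh_m)+\pen(m)$ over $\Mh_n$. (If $\Mh_n$ is empty, return the zero
function.)
\end{enumerate}
\end{proc}

For $2\le N\le n$, put $\Wb=N^{-1}(W_1+\dots+W_N)$ and
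\[
R_k(N)=\E\bigg[\frac{(W_1-\Wb)^2}{\Wb^{\,3-k}}\,\bigg|\,\Wb>0\bigg]
\quad(k=1,2),\qquad R=R_1+R_2 .
\]
These numbers are finite, because $|W_1-\Wb|\le N\Wb$. The normalizing
constants of \cite{Arl07} are
\[
C_W=\sup_{A_n\le N\le n}\frac{2}{R(N)},\qquad
C'_W=\inf_{A_n\le N\le n}\frac{2}{R(N)} .
\]

\begin{lemma}\label{lem.pen}
If $N_\lambda\geq 2$ in every cell, then
$\pen(m)=\frac Cn\sum_{\lambda\in\Lambda_m}R(N_\lambda)\,\vh_\lambda$.
\end{lemma}

\begin{proof}
Fix a cell. By exchangeability, we may assume that its observations have
indices $1,\dots,N$, so that $W_\lambda=\Wb$. Let $e_i=Y_i-\bh_\lambda$ and
$U_i=W_i-\Wb$. Since $\sum_ie_i=0$, we have
$\bh_\lambda^W-\bh_\lambda=\sum_iU_ie_i/(N\Wb)$ when $\Wb>0$. Given $\Wb$, the
$U_i$ are exchangeable and sum to zero. So, if $g=\E[U_1^2\mid\Wb]$, then
$\E[U_iU_j\mid \Wb]=-g/(N-1)$ for $i\neq j$, and
\[
\E_W\Big[\Big(\sum_iU_ie_i\Big)^2\,\Big|\,\Wb\Big]
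=g\Big(1+\frac1{N-1}\Big)\sum_ie_i^2=gN\vh_\lambda .
\]
It follows that
\begin{equation}\label{eq.cell}
\E_W\big[\ph_\lambda(\bh_\lambda^W-\bh_\lambda)^2\,\big|\,\Wb\big]
=\frac{\vh_\lambda}{n}\,\frac{g}{\Wb^{\,2}} .
\end{equation}
Multiply by $1+\Wb$, integrate given $\Wb>0$, and sum over the cells.
\end{proof}

\section{Main result}\label{sec.main}

The algorithm is subject to the following conditions.
\begin{itemize}
\item[\hyp{P1}] $\card(\M_n)\le c_\M n^{\alpha_\M}$, with $\alpha_\M\geq0$.
\item[\hyp{P2}] If $n\ge\crich^2$, some model has
$\sqrt n\le D_m\le\crich\sqrt n$.
\item[\hyp{P3}] The weights are exchangeable and nonnegative, with mean one.
\item[\hyp{P4}] $2\le A_n\le C_A\ln n$.
\end{itemize}
Each of them follows from the condition with the same name in \cite{Arl07}.
There, \hyp{P2} concerns all scales of dimension, \hyp{P3} allows four
families of weights, and \hyp{P4} requires $A_n\ge(26+7\alpha_\M)\ln n$. The
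assumptions on the data are unchanged.

\begin{theorem}\label{thm}
Assume \hyp{P1}--\hyp{P4} and, for some positive constants and all
$m\in\M_n$,
\begin{itemize}
\item[\hyp{Ab}] $|Y|\le A$ almost surely;
\item[\hyp{An}] $\sigma(X)\ge\smin$ almost surely;
\item[\hyp{Ap}] $c_sD_m^{-\beta_1}\le \ell(s,s_m)\le C_sD_m^{-\beta_2}$, with
$\beta_1\ge\beta_2$;
\item[\hyp{Ar}] $p_\lambda\ge\creg/D_m$ for every $\lambda\in\Lambda_m$.
\end{itemize}
Run Algorithm~\ref{algo} with $\eta C_W\le C\le\eta'C'_W$, where
$\eta,\eta'>1/2$, and set
\[
K_0=\frac{1+2(\eta'-1)_+}{1-2(1-\eta)_+},\qquad
a=\frac15\min\Big\{\beta_2,\frac1{1+\beta_1}\Big\},\qquad K=K_0+n^{-a}.
\]
There is a constant $L$, depending only on $\eta$, $\eta'$ and the constants in
the assumptions, such that with probability at least $1-Ln^{-2}$,
\begin{equation}\label{eq.path}
\ell(s,\sh_{\mh})\le K\inf_{m\in\M_n}\ell(s,\sh_m).
\end{equation}
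Furthermore,
\begin{equation}\label{eq.exp}
\E\big[\ell(s,\sh_{\mh})\big]\le
K\,\E\Big[\inf_{m\in\M_n}\ell(s,\sh_m)\Big]+\frac{A^2L}{n^2}.
\end{equation}
Both bounds also hold for any fixed $K>K_0$, with $L$ then depending on $K$.
\end{theorem}

We use two classical inequalities, and no other outside result.

\smallskip\noindent
\emph{Hoeffding's inequality} \cite[Theorems~2 and~4]{Hoe}. Let $\overline Z$
be the average of $N$ variables with values in $[-A,A]$, either independent or
drawn without replacement from a finite population. Then
$\Prob(|\overline Z-\E\overline Z|>t)\le2e^{-Nt^2/(2A^2)}$ for all $t>0$.

\smallskip\noindent
\emph{Bernstein's inequality} \cite[Theorem~2.10]{BLM}. Let the $Z_i$ be
independent, with $\sum_i\E|Z_i|^k\le\frac{k!}2vc^{k-2}$ for all integers
$k\ge2$. Then, for all $x>0$,
\[
\Prob\Big(\Big|\sum_i(Z_i-\E Z_i)\Big|>\sqrt{2vx}+cx\Big)\le2e^{-x}.
\]
The hypothesis holds in particular if $|Z_i|\le c$ and $\sum_i\E Z_i^2\le v$.

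\begin{proof}[Proof of Theorem~\ref{thm}]
Define
\[
V_m=\frac1n\sum_{\lambda\in\Lambda_m}v_\lambda,\qquad
\widehat V_m=\frac1n\sum_{\lambda\in\Lambda_m}\vh_\lambda,\qquad
r_m=b_m+V_m .
\]
Let $m_\circ$ minimize $r_m$ over $\M_n$, and write $r_\circ=r_{m_\circ}$ and
$u_m=r_m/r_\circ\ge1$. These objects are deterministic, except $\widehat V_m$.
We assume $n\ge n_0$, where $n_0$ is large enough in terms of the quantities on
which $L$ may depend. The case $n<n_0$ is settled at the end.

\medskip\noindent\emph{1. The size of $r_\circ$.}
By \hyp{Ab} and \hyp{An}, $\smin^2\le v_\lambda\le A^2$. Together with
\hyp{Ar}, this gives
\begin{equation}\label{eq.dim}
\frac{D_m}n\le\frac{r_m}{\smin^2},\qquad
np_\lambda\ge\frac{\creg\smin^2}{r_m}\quad(\lambda\in\Lambda_m).
\end{equation}
The model provided by \hyp{P2} shows that
$r_\circ\le C_sn^{-\beta_2/2}+A^2\crich n^{-1/2}$. In the other direction,
comparing $D_m$ with $n^{1/(1+\beta_1)}$, we get for every $m$
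\[
nr_m\ge c_snD_m^{-\beta_1}+\smin^2D_m\ge\min\{c_s,\smin^2\}\,n^{1/(1+\beta_1)}.
\]
Hence
\begin{equation}\label{eq.theta}
\theta:=\max\Big\{r_\circ,\frac1{nr_\circ}\Big\}=O(n^{-5a/2}).
\end{equation}

\medskip\noindent\emph{2. A favourable event.}
Let $x=(3+\alpha_\M)\ln n$ and fix a model with $D_m\le n$. Each of the bounds
\eqref{eq.count}--\eqref{eq.var} below fails with probability at most
$2e^{-x}$. First, Bernstein's inequality for the binomial count $N_\lambda$
gives
\begin{equation}\label{eq.count}
\Big|\frac{\ph_\lambda}{p_\lambda}-1\Big|
\le\sqrt{\frac{2x}{np_\lambda}}+\frac{x}{np_\lambda}.
\end{equation}
Second, the variable $(s_m(X)-Y)^2-(s(X)-Y)^2$ has mean $b_m$. Its absolute
value is at most $4A^2$, and at most $4A|s_m(X)-s(X)|$, so its second moment is
at most $16A^2b_m$. Therefore
\begin{equation}\label{eq.bias}
|\widehat b_m-b_m|\le\sqrt{\frac{32A^2b_mx}{n}}+\frac{4A^2x}{n}.
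\end{equation}
Third, condition on which cell contains each $X_i$. The counts are then fixed
and the $Y_i$ are independent, those in cell $\lambda$ having mean
$\beta_\lambda$ and variance $v_\lambda$. If no cell is empty, the variables
$T_\lambda=N_\lambda(\bh_\lambda-\beta_\lambda)^2$ are thus independent, with
means $v_\lambda$ and sum $np_2(m)$. Hoeffding's inequality gives
$\Prob(T_\lambda>t)\le2e^{-t/(2A^2)}$, whence $\E T_\lambda^k\le2\,k!\,(2A^2)^k$.
If all $N_\lambda\geq2$, the $\vh_\lambda$ are also independent with means
$v_\lambda$, and they obey the same moment bound because
$0\le\vh_\lambda\le2A^2$. Bernstein's inequality with $v=16A^4D_m$ and $c=2A^2$
yields the two bounds
\begin{equation}\label{eq.var}
|p_2(m)-V_m|,\ \ |\widehat V_m-V_m|\ \le\
\frac{\sqrt{32A^4D_mx}}{n}+\frac{2A^2x}{n},
\end{equation}
each being required only when its left-hand side is defined.

There are at most $n+3$ bounds per model. By \hyp{P1}, they hold for all models
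with $D_m\le n$ on an event $\Omega$ of probability at least $1-8c_\M n^{-2}$.
Note that any model without an empty cell has $D_m\le n$.

Let $\phi(z)=z+\sqrt z$ and
$L_0=\max\{32A^4,2/\creg\}/\smin^2$. By \eqref{eq.dim} and $\smin\le A$, the
right-hand sides of \eqref{eq.bias} and \eqref{eq.var} are at most
$r_m\,\phi(L_0x/(nr_m))$, and that of \eqref{eq.count} is at most
$\phi(L_0xr_m)$. Put $\eps=\phi(L_0x\theta)$, which is $o(n^{-a})$ by
\eqref{eq.theta}. Since $r_m=u_mr_\circ\ge r_\circ$, and $\phi(uz)\le u\phi(z)$
for $u\ge1$, we have on $\Omega$
\begin{equation}\label{eq.key}
|\widehat b_m-b_m|,\ \ |p_2(m)-V_m|,\ \ |\widehat V_m-V_m|\ \le\ \eps r_m,
\qquad\quad
\Big|\frac{\ph_\lambda}{p_\lambda}-1\Big|\le\eps u_m .
\end{equation}
Steps 3 and 4 take place on $\Omega$ and are deterministic.

\medskip\noindent\emph{3. The selected model.}
By \eqref{eq.dim}, \eqref{eq.theta} and \eqref{eq.key}, we have
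$D_{m_\circ}\le n$, and each cell of $m_\circ$ contains at least
$(1-\eps)\creg\smin^2/r_\circ\ge C_A\ln n$ points. Thus $m_\circ\in\Mh_n$.

The condition on $C$ says that $2\eta\le CR(N)\le2\eta'$ for $A_n\le N\le n$.
By Lemma~\ref{lem.pen}, $2\eta\widehat V_m\le\pen(m)\le2\eta'\widehat V_m$ on
$\Mh_n$. By \eqref{eq.pyth}, $\mh$ minimizes
$\crit(m)=\widehat b_m-p_2(m)+\pen(m)$ over $\Mh_n$. Set
$\kappa=\min\{1,2\eta-1\}$ and $\kappa'=\max\{1,2\eta'-1\}$, so that
$K_0=\kappa'/\kappa$. Then \eqref{eq.key} gives
\[
\big(\kappa-2(1+\eta)\eps\big)\,r_{\mh}\le\crit(\mh)\le\crit(m_\circ)
\le\big(\kappa'+2(1+\eta')\eps\big)\,r_\circ ,
\]
that is,
\begin{equation}\label{eq.rho}
u_{\mh}\le\rho:=\frac{\kappa'+2(1+\eta')\eps}{\kappa-2(1+\eta)\eps}.
\end{equation}

\medskip\noindent\emph{4. The losses.}
Let $m$ have no empty cell, and write $\ell_m=\ell(s,\sh_m)$. Comparing the
sums $p_1(m)$ and $p_2(m)$ term by term, we get
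$|p_1(m)-p_2(m)|\le\eps u_mp_1(m)\le\eps u_m\ell_m$. Since
$\ell_m-r_m=p_1(m)-V_m$, it follows that
\begin{equation}\label{eq.loss}
|\ell_m-r_m|\le\eps u_m\ell_m+\eps r_m .
\end{equation}
In particular,
$(1-\eps)u_mr_\circ\le(1+\eps u_m)\ell_m\le(1+\eps)u_m\ell_m$, and $u_m$
cancels. The models with an empty cell have infinite loss, so
\begin{equation}\label{eq.low}
\inf_{m\in\M_n}\ell_m\ge\frac{1-\eps}{1+\eps}\,r_\circ .
\end{equation}
For $m=\mh$, \eqref{eq.loss} and \eqref{eq.rho} give
$(1-\eps\rho)\ell_{\mh}\le(1+\eps)\rho\,r_\circ$. Hence
\begin{equation}\label{eq.final}
\ell_{\mh}\le\frac{(1+\eps)^2\rho}{(1-\eps)(1-\eps\rho)}\,
\inf_{m\in\M_n}\ell_m .
\end{equation}

\medskip\noindent\emph{5. Conclusion.}
The factor in \eqref{eq.final} is $K_0+O(\eps)$, with an implied constant
depending only on $\eta$ and $\eta'$. For $n\geq n_0$, it is therefore at most
$K_0+n^{-a}$, and at most any prescribed $K>K_0$ once $n_0$ is enlarged. For
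$n<n_0$, take $\Omega$ empty. In all cases \eqref{eq.path} holds on $\Omega$,
and $\Prob(\Omega^c)\le\max\{8c_\M,n_0^2\}\,n^{-2}$. Since
$\ell(s,\sh_{\mh})\le4A^2$ always holds, \eqref{eq.exp} follows, with
$L=4\max\{8c_\M,n_0^2\}$.
\end{proof}

\begin{remark}
One can also make $L$ independent of $\eta$ and $\eta'$, with a larger constant
$K=K(\eta,\eta')$. Indeed, let $n_1$ depend only on the constants in the
assumptions and be large enough. For $n\ge n_1$, we have $\eps\le1/\ln n$ and,
on $\Omega$, $m_\circ\in\Mh_n$ and $\inf_m\ell_m\ge4A^2/n$, by \eqref{eq.low}
and \eqref{eq.theta}. If also $n\geq n_2(\eta,\eta')$, then \eqref{eq.final}
holds with a factor at most $2K_0$. If $n_1\le n<n_2$, then
$\ell_{\mh}\le4A^2\le n_2\inf_m\ell_m$. So $K=\max\{2K_0,n_2\}$ and
$L=4\max\{8c_\M,n_1^2\}$ are suitable. Thus both readings of the constants in
\cite[Theorem~1]{Arl07} are covered.
\end{remark}

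\section{On the tuning parameters}\label{sec.tuning}

Theorem~\ref{thm} is most useful when $\eta$ and $\eta'$ are close to one. We
now check that the usual weights allow this. They have the form $W_i=w\nu_i$
with integer $\nu_i$, and we attach a number $\tau$ to each of them.
\begin{enumerate}
\item \emph{Efron} ($q$): $(\nu_i)$ is multinomial with parameters
$(q;1/n,\dots,1/n)$, and $\tau=w=n/q$.
\item \emph{Poisson}: the $\nu_i$ are independent Poisson variables with mean
one, and $\tau=w=1$.
\item \emph{Rademacher}: the $\nu_i$ are independent Bernoulli$(1/2)$
variables, $w=2$ and $\tau=w-1$.
\item \emph{Random hold-out} ($q$), $q<n$: $(\nu_i)$ is the indicator of a
uniform subset of size $q$, $w=n/q$ and $\tau=w-1$. Leave-one-out is the case
$q=n-1$.
\end{enumerate}

\subsection*{The constant}

\begin{proposition}\label{prop}
Fix $c\in(0,1/2]$ and let $\pi_N=\Prob(\Wb>0)$. For these weights, $\pi_N$,
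$R_1(N)/\tau$ and $R_2(N)/\tau$ tend to $1$ as $N\to\infty$, uniformly in
$n\ge N$ and $q\ge cn$.
\end{proposition}

\begin{proof}
Write $\Wb=\nu/\mu$, with $\nu=\nu_1+\dots+\nu_N$ and $\mu=N/w\ge cN$, and let
$g=\E[(W_1-\Wb)^2\mid\Wb]$. In cases 1 and 2, $\nu_1$ is binomial $(\nu,1/N)$
given $\nu$, so $g=w(1-1/N)\Wb$. In cases 3 and 4, $W_1\in\{0,w\}$, so
$g=\Wb(w-\Wb)=w\Wb\,\Prob(W_1=0\mid\Wb)$, and $w\,\Prob(W_1=0)=\tau$. Therefore
\begin{equation}\label{eq.R}
\frac{\pi_NR_k(N)}{\tau}=
\begin{cases}
(1-1/N)\,\E\big[\Wb^{\,k-2}\mathbf 1_{\Wb>0}\big]&\text{in cases 1 and 2,}\\[2pt]
\E\big[\Wb^{\,k-2}\mathbf 1_{\Wb>0}\,\big|\,W_1=0\big]&\text{in cases 3 and 4.}
\end{cases}
\end{equation}
For fixed $\delta\in(0,1)$, the probability that $|\Wb-1|>\delta$ is
exponentially small in $\mu$. In case 1, this is Bernstein's inequality for the
binomial variable $\nu$, and case 2 is a limit of binomial laws. In cases 3
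and 4, it is Hoeffding's inequality, as $cN\le\mu\le N$. In these two cases the
same holds given $W_1=0$, because $\nu$ is then a sum of $N-1$ draws, with or
without replacement, and its mean lies in $[\mu-1,\mu]$. Finally,
$1/\Wb\le\mu$ whenever $\Wb>0$. So $\pi_N$ and the expectations in
\eqref{eq.R} tend to~$1$.
\end{proof}

If $A_n\to\infty$, as in \cite{Arl07}, then $\tau C_W$ and $\tau C'_W$ tend to
one. Given $1/2<\eta<1<\eta'$, the choice $C=1/\tau$ thus satisfies the
hypothesis of Theorem~\ref{thm} for all large $n$.

\subsection*{The threshold}

The procedure of \cite{Arl09} takes $A_n=3$ and $C=1/\tau$. It also drops the
conditioning on $W_\lambda>0$ from the part of the penalty that contains
$\ph^{\,W}_\lambda$, this part being set to zero when $W_\lambda=0$. By
\eqref{eq.cell}, the effect is to replace $R$ by
$\widetilde R(N)=R_1(N)+\pi_NR_2(N)$ in Lemma~\ref{lem.pen}. Our proof covers
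this procedure too.

\begin{corollary}
Assume \hyp{P1}, \hyp{P2}, \hyp{Ab}, \hyp{An}, \hyp{Ap} and \hyp{Ar}. Use
Efron $(n)$, Poisson, Rademacher, or random hold-out weights with
$(n-1)/2\le q<n$. Then the procedure of \cite{Arl09} satisfies \eqref{eq.path}
with probability at least $1-Ln^{-2}$, and \eqref{eq.exp}, with $K=1+o(1)$. The
term $o(1)$ is an absolute sequence, and $L$ depends only on the constants in
the assumptions.
\end{corollary}

\begin{proof}
Jensen's inequality gives $\E[1/\Wb\mid\Wb>0]\ge\pi_N$. With the formulas for
$g$ above, this yields $R_1\ge\pi_NR_2$: in cases 1 and 2,
$R_1=R_2\,\E[1/\Wb\mid\Wb>0]$, and in cases 3 and 4,
$R_1\ge w\pi_N-1=\pi_NR_2$. For $N\ge3$, \eqref{eq.R} shows that
$\pi_NR_2/\tau$ is at least $\frac23(1-e^{-3})$ in cases 1 and 2, and at least
$3/4$ in cases 3 and 4. So $C\widetilde R(N)\ge6/5$ for all $N\ge3$. Next, let
$\xi_n$ be the supremum of $|C\widetilde R(N)/2-1|$ over $\ln n\le N\le n$ and
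over the allowed weights. By Proposition~\ref{prop}, $\xi_n\to0$.

In the proof of Theorem~\ref{thm}, the penalty enters only in Step~3, where
$\eta$ is used for the cells of $\mh$ and $\eta'$ for those of $m_\circ$. For
large $n$, on $\Omega$, the cells of $m_\circ$ contain at least $\ln n$ points.
So \eqref{eq.rho} holds with $\eta=3/5$ and $\eta'=1+\xi_n$, which gives
$u_{\mh}\le6$. By \eqref{eq.dim} and \eqref{eq.key}, each cell of $\mh$ then
contains at least $(1-6\eps)\creg\smin^2/(6r_\circ)\ge\ln n$ points. Hence
\eqref{eq.rho} also holds with $\eta=1-\xi_n$. Since $\eps\le1/\ln n$ for large
$n$, the factor in \eqref{eq.final} is $1+O(\xi_n+1/\ln n)$, with an absolute
implied constant. We conclude as in Step~5.
\end{proof}

\end{document}
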